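# Volterra operators, Carleson measures and Littlewood–Paley inequalities for arbitrary radial weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary radial weight ω, with no doubling or regularity hypothesis, we characterize the bounded and the compact Volterra operators on $A^p_\omega$, and their Schatten classes on $A^2_\omega$. This is done for classical and fractional operators, with constants independent of ω. We also characterize the Carleson measures of $A^p_\omega$, prove the reproducing kernel thesis for them, and prove the Littlewood–Paley conjecture of Peláez and Rättyä.

## 1. Introduction

Write $f_r(z)=f(rz)$, let $\|\cdot\|_p$ be the $H^p$ quasinorm, and put $M_p(r,f)=\|f_r\|_p$. Let σ be normalized arc length on $\mathbb T$, and write $|I|=\sigma(I)$.

A *weight* is a finite positive Borel measure ω on $(0,1)$ with $\omega((r,1))>0$ for all $r<1$. The Bergman space $A^p_\omega$ and the moments of ω are given by
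$$\|f\|_{p,\omega}^p=\int M_p^p(r,f)\,d\omega(r),\qquad \omega_x=\int r^x\,d\omega(r).$$
A radial weight $w$ in the usual sense corresponds to $d\omega=2rw(r)\,dr$. Since $\omega_{x+1}\asymp\omega_x$, the factor $r$ does not affect the following classes:

- $\omega\in\widehat{\mathcal D}$ if $\omega_x\lesssim\omega_{2x}$.
- $\omega\in\mathcal M$ if $\omega_x\ge C\omega_{sx}$ for some $C,s>1$ and all $x\ge1$.
- $\mathcal D=\widehat{\mathcal D}\cap\mathcal M$ is the class of doubling weights [PR3].

### Known results

The operator $T_gf(z)=\int_0^zfg'$ is bounded on $H^p$ exactly when $g\in\mathrm{BMOA}$ [AS1, AC]. Aleman and Siskakis [AS2] began its study on $A^p_\omega$. The most general descriptions of its symbols, and of Carleson measures, for radial weights cover two separate classes:

- the class $\widehat{\mathcal D}$, by Peláez and Rättyä [PR1, PR2];
- smooth rapidly decreasing weights, by Pau and Peláez [PP], after Dostanić [Do].

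Cascante, Fàbrega, Pascuas and Peláez [CFPP] point out that no description of the symbols is known for a general radial weight.

Bellavita, Moreno, Nikolaidis and Peláez [BMNP] introduced fractional Volterra operators $V_{\mu,g}$. For $\mu\in\mathcal D$ they characterized boundedness, compactness and Schatten class membership on Hardy and standard Bergman spaces. Later work treats essential norms and Bergman-to-Hardy mappings under doubling hypotheses [Mo, ZG, DL].

Peláez and Rättyä [PR3] posed two conjectures on general radial weights. The second, on the Bergman projection, was proved by Li and Wang [LW]. The first is Theorem D below. In [PR3] they settled it for even integers $p$, and proved the inequality for reverse doubling weights.

### New results

Let $\mathbb P_x$ be the probability measure $r^x\,d\omega(r)/\omega_x$. Our criteria use its **median**
$$\rho(x)=\min\{R:\mathbb P_x((0,R])\ge\tfrac12\},\qquad x\ge0 .$$

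For a function ψ, write $\psi(\partial)f=\sum\psi(n)\hat f(n)z^n$. Put
$$\Lambda=\lambda(\partial),\qquad D=\Lambda^{-1},\qquad V_gf=\Lambda(f\,Dg),$$
where λ is one of the following.

- *Fractional case:* $\lambda(x)=\mu_{2x+1}$ for a radial weight $\mu\in\mathcal D$. Then $D=D^\mu$ and $V_g=V_{\mu,g}$ in the notation of [BMNP].
- *Classical case:* λ is a fixed smooth positive nonincreasing function on $[0,\infty)$ with $\lambda(x)=1/x$ for $x\ge1$, and we normalize $g(0)=0$. Then $Dg=zg'$ and $V_g=T_g$.

For an arc $I$ and an analytic function $H$, set
$$[H]_I^2=\frac1{|I|}\int_0^{|I|}\!\!\int_I|H(e^{-t}\zeta)|^2\,d\sigma(\zeta)\,\lambda(1/t)^2\,\frac{dt}t .$$
For $x\ge1$, with $\langle\cdot\rangle_I$ denoting the mean over $I$, set
$$\operatorname{osc}(x)=\sup_{|I|=1/x}\Big\langle\big|g_{\rho(x)}-\langle g_{\rho(x)}\rangle_I\big|\Big\rangle_I,\qquad \beta(x)=\sup_{|I|=1/x}[Dg_{\rho(x)}]_I .$$

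**Theorem A.** *Let ω be any weight and $0<p<\infty$. On $A^p_\omega$,*
$$\|T_g\|\asymp\sup_{x\ge1}\operatorname{osc}(x),\qquad \|V_g\|\asymp\sup_{x\ge1}\beta(x),$$
*with constants depending only on $p$ and λ. The operator $T_g$ is compact if and only if $\operatorname{osc}(x)\to0$ as $x\to\infty$, and $V_g$ is compact if and only if $\beta(x)\to0$. In particular, the symbol spaces do not depend on $p$.*

So the symbols of bounded $T_g$ always form a BMO space, in which oscillation at scale $1/x$ is measured on the circle of radius $\rho(x)$. Standard weights have $1-\rho(x)\asymp1/x$ and give the Bloch space. The Hardy space corresponds formally to $\rho\equiv1$.

**Theorem B.** *Let ω be any weight and $0<q<\infty$. With constants depending only on $q$ and λ,*
$$\|V_g\|_{S_q(A^2_\omega)}^q\asymp\int_1^\infty\lambda(x)^q\,M_q^q\big(\rho(x)e^{-1/x},Dg\big)\,dx .$$

Let $\Sigma(I)=\{r\zeta:0<r<1,\ \zeta\in I\}$, and let $k_a$ be the normalized reproducing kernels of $A^2_\omega$.

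**Theorem C.** *Let ω be any weight, $0<p\le q<\infty$ and $\alpha=q/p$. For a finite positive Borel measure ν on $\mathbb D$, the following are equivalent.*

*(a) $A^p_\omega$ embeds boundedly in $L^q(\nu)$.*

*(b) There is $C$ such that, for all $x\ge0$ and all arcs $I$, with $y=1/|I|$,*
$$\int_{\Sigma(I)}|z|^{\alpha(x+y)}\,d\nu(z)\le C\Big(|I|\sqrt{\omega_x\,\omega_{x+2y}}\Big)^\alpha .$$

*(c) $\sup_{a\in\mathbb D}\int|k_a|^{2\alpha}\,d\nu<\infty$.*

**Theorem D** ([PR3, Conjecture 1]). *Let ω be any weight, $0<p<\infty$ and $k\in\mathbb N$. The inequality*
$$\|f\|_{p,\omega}^p\lesssim\sum_{j<k}|f^{(j)}(0)|^p+\int M_p^p(r,f^{(k)})(1-r)^{kp}\,d\omega(r)$$
*holds for all analytic $f$ if and only if $\omega\in\mathcal M$.*

The main tool is a discretization of ω built from tangent lines to $\log\omega_x$. Approximating log-convex functions by such tangents is an old idea (see [AD]), related to Lusky's block decompositions [Lu].

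## 2. Preliminaries

We use Hardy's theorem that $\log M_p(r,f)$ is a convex nondecreasing function of $\log r$. We also use these elementary facts without comment:

- $r^{-m}M_p(r,f)$ is nondecreasing if $\hat f(j)=0$ for $j<m$.
- $r^{-n}M_p(r,f)$ is nonincreasing if $f$ is a polynomial of degree at most $n$.
- $\|(\frac1n\sum_{j<n}z^j)^\ell\|_p^p\lesssim1/n$ for a fixed integer $\ell>1/p$.

**Medians.** The measures $\mathbb P_x$ increase stochastically with $x$, so ρ is nondecreasing. Both $(0,\rho(x)]$ and $[\rho(x),1)$ have $\mathbb P_x$-measure at least $1/2$. Hence
$$\omega_y\ge\tfrac12\,\omega_x\,\rho(x)^{y-x}\qquad(x,y\ge0).\tag{1}$$
Let $X_x=\{f\in A^p_\omega:\hat f(n)=0\text{ for }n<x/p\}$. For $f\in X_x$ the function $r^{-x}M_p^p(r,f)$ is nondecreasing. So for $R\le\rho(x)$,
$$\tfrac12\,\omega_xR^{-x}M_p^p(R,f)\le\|f\|_{p,\omega}^p\le2\int_{[\rho(x),1)}M_p^p(r,f)\,d\omega(r).\tag{2}$$

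**The function λ.** There are $0<b_1\le b_2$ such that
$$(x/y)^{b_2}\lesssim\frac{\lambda(y)}{\lambda(x)}\lesssim(x/y)^{b_1}\quad(1\le x\le y),\qquad|\lambda^{(j)}(x)|\lesssim_j\frac{\lambda(x)}{(1+x)^j}.\tag{3}$$
In the fractional case this follows from the definition of $\mathcal D$ and the inequality $|\log s|^js^x\lesssim_j x^{-j}s^{x/2}$. In particular,
$$\int_0^t\lambda(1/s)^2\,\frac{ds}s\lesssim\lambda(1/t)^2\qquad(0<t\le1).\tag{4}$$

**Smooth multipliers.** We use the following standard fact [Pa].

**(M)** Let $0<p\le\infty$. If ψ is smooth, supported in $[-2n,2n]$, and $|\psi^{(j)}|\lesssim_jn^{-j}$ for all $j\ge0$, then $\|\psi(\partial)f\|_p\lesssim\|f\|_p$, uniformly in $n\ge1$.

Fix a smooth χ supported in $[-2,2]$ and equal to 1 on $[-1,1]$. Put $\mathcal S_n=\chi(\partial/n)$ and $\Pi_j=\mathcal S_{2^j}-\mathcal S_{2^{j-1}}$. Then $f=f(0)+\sum_{j\ge0}\Pi_jf$, and $\Pi_jf$ has spectrum in $[2^{j-1},2^{j+1}]$.

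**Hardy space results.** Let $I(\zeta,s)$ be the arc with center ζ and measure $s$. Define
$$A_tH(\zeta)^2=\int_0^t\!\int_{I(\zeta,s)}|H(e^{-s}\eta)|^2\,d\sigma(\eta)\,\lambda(1/s)^2\,\frac{ds}{s^2}.$$
For $0<p<\infty$,
$$\|V_hf\|_p\lesssim\|h\|_{\rm BMOA}\|f\|_p,\tag{H1}$$
$$\|h\|_{\rm BMOA}\asymp\sup_I\,[Dh]_I,\tag{H2}$$
$$\|A_1(DF)\|_{L^p(\sigma)}\lesssim\|F\|_p.\tag{H3}$$
In the classical case these are [AS1, AC], the Carleson measure description of BMOA, and the area theorem. In the fractional case they are Theorems 1.1, 1.4 and 1.3 of [BMNP]. Here we use $\int_r^1\mu\asymp\lambda(1/(1-r))$ and the usual independence of the aperture.

## 3. Discretization

**Lemma 1.** *Let $K\ge4$. There are numbers $0=\xi_0<y_0<\xi_1<y_1<\cdots$, radii $r_k\uparrow1$ and masses $w_k>0$ such that*

*(i) $w_kr_k^x\le\omega_x$ for all $x\ge0$, with equality at $x=y_k$;*

*(ii) $\omega_x\le Kw_kr_k^x$ on $[\xi_k,\xi_{k+1}]$, with equality at both endpoints.*

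*Put $L_k=\xi_{k+1}-\xi_k$ and $d_k=\log(r_k/r_{k-1})$. Then $d_k\to0$, $\xi_k\to\infty$, and*
$$d_k\min(L_{k-1},L_k)\ge\log K,\qquad w_{k-1}/w_k=e^{\xi_kd_k}\ge K.\tag{5}$$

*Proof.* The function $\phi(x)=\log\omega_x$ is convex and continuous, with $\phi(x)\to-\infty$ and $\phi(x)/x\to0$. Given $\xi_k$, consider
$$\frac{\phi(y)-\phi(\xi_k)+\log K}{y-\xi_k},\qquad y>\xi_k .$$
This tends to $+\infty$ as $y\downarrow\xi_k$, tends to 0 as $y\to\infty$, and takes negative values. So it attains a negative minimum, which we call $\log r_k$, at some $y_k$. Define $w_k$ by $Kw_kr_k^{\xi_k}=\omega_{\xi_k}$.

The convex function $\phi(x)-\log(w_kr_k^x)$ equals $\log K$ at $\xi_k$ and tends to $+\infty$. It has a local, hence global, minimum 0 at $y_k$. Let $\xi_{k+1}>y_k$ be the point where it equals $\log K$ again. This gives (i) and (ii), and the function is at least $\log K$ outside $[\xi_k,\xi_{k+1}]$.

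The affine function $\log(w_kr_k^x)-\log(w_{k-1}r_{k-1}^x)$ has slope $d_k$ and vanishes at $\xi_k$. It is at most $-\log K$ at $y_{k-1}$ and at least $\log K$ at $y_k$. This gives (5).

Thus $r_k$ increases and is bounded, so $d_k\to0$ and $L_k\to\infty$. Finally, $\log r_k=\phi'(y_k)\to0$. ∎

For $k\ge1$ put
$$W_k(r)=w_k(r_k/r)^{\xi_k}=w_{k-1}(r_{k-1}/r)^{\xi_k}=K^{-1}\omega_{\xi_k}r^{-\xi_k}.$$
Given $f$, write $a_k=w_kM_p^p(r_k,f)$. By Hardy's convexity theorem,
$$W_k(r)M_p^p(r,f)\le\max(a_{k-1},a_k)\qquad(r_{k-1}\le r\le r_k).\tag{6}$$

**Proposition 2.** *For $0<p<\infty$, analytic $f$, and every weight η,*
$$\sum_ka_k\le6\|f\|_{p,\omega}^p,\qquad\|f\|_{p,\eta}^p\le2K\,\sup_{x\ge0}\frac{\eta_x}{\omega_x}\,\sum_ka_k .$$
*Hence $\|f\|_{p,\omega}^p\asymp_K\sum a_k$. Taking $K=4$ gives the comparison principle*
$$\|f\|_{p,\eta}^p\le48\,\sup_{x\ge0}\frac{\eta_x}{\omega_x}\;\|f\|_{p,\omega}^p.\tag{7}$$

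*Proof.* By (6),
$$\int_{[r_{k-1},r_k]}M_p^p(r,f)\,d\eta\le K(a_{k-1}+a_k)\,\eta_{\xi_k}/\omega_{\xi_k}.$$
The integral over $(0,r_0]$ is at most $Ka_0\,\eta_0/\omega_0$. Summing gives the second inequality.

For the first, let $E_k=[r_{k-1},r_{k+1}]$, with $r_{-1}=0$. For $x\le\xi_{k+1}$, stochastic monotonicity and Lemma 1 give
$$\mathbb P_x(r>r_{k+1})\le\int(r/r_{k+1})^{y_{k+1}-\xi_{k+1}}\,d\mathbb P_{\xi_{k+1}}=1/K .$$
Similarly, for $x\ge\xi_k$ and $k\ge1$,
$$\mathbb P_x(r<r_{k-1})\le\int(r/r_{k-1})^{y_{k-1}-\xi_k}\,d\mathbb P_{\xi_k}=1/K .$$
So $\mathbb P_x(E_k)\ge1/2$ for $x\in[\xi_k,\xi_{k+1}]$.

Consider the convex function $\psi(x)=w_k^{-1}\int_{E_k}(r/r_k)^x\,d\omega$. It is at least $1/2$ on $[\xi_k,\xi_{k+1}]$, at least $K/2\ge2$ at both endpoints, and at most 1 at $y_k$. By convexity, $\psi\ge1/2$ on all of $[0,\infty)$.

By Hardy's theorem there is $x\ge0$ with $M_p^p(r,f)\ge M_p^p(r_k,f)(r/r_k)^x$ for all $r$. Hence $\int_{E_k}M_p^p(r,f)\,d\omega\ge a_k/2$. Each point lies in at most three of the sets $E_k$, and the first inequality follows. ∎

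## 4. Proof of Theorem D

*Sufficiency.* Let $\omega\in\mathcal M$. Iterating the definition, and using $\omega_x\to0$ when $p\le x\le 1$, we get
$$\delta(s):=\sup_{x\ge p}\omega_{sx}/\omega_x\to0\qquad(s\to\infty).$$
Let $f$ be analytic on $\overline{\mathbb D}$ with $f(0)=0$. Let $\omega^{(s)}$ be the image of ω under $r\mapsto r^s$. Apply (7) to $f(z)/z$ and the weights $r^p\,d\omega^{(s)}$ and $r^p\,d\omega$. This gives
$$\int M_p^p(r^s,f)\,d\omega(r)\le48\,\delta(s)\,\|f\|_{p,\omega}^p .$$
By the radial maximal theorem, $\|f_r-f_{r^s}\|_p\lesssim s(1-r)M_p(r,f')$. Therefore
$$\|f\|_{p,\omega}^p\le C_p\,\delta(s)\|f\|_{p,\omega}^p+C_p\,s^p\int M_p^p(r,f')(1-r)^p\,d\omega .$$
Choose $s$ large and absorb the first term. Dilation and monotone convergence give the case $k=1$ for all $f$.

If $d\eta=(1-r)^\gamma d\omega$ with $\gamma>0$, then $\eta_x/\omega_x=\int(1-r)^\gamma\,d\mathbb P_x$ is nonincreasing. Hence $\eta\in\mathcal M$, and iteration gives every $k$.

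*Necessity.* Testing on monomials gives $\int(1-r)^\gamma\,d\mathbb P_x\gtrsim x^{-\gamma}$ for $x\ge1$, with $\gamma=kp$. By Jensen's inequality we may assume $\gamma\ge1$. Then $r^{-x}-1\gtrsim(x(1-r))^\gamma$, so
$$\frac{\omega_x}{\omega_{2x}}-1=\int(r^{-x}-1)\,d\mathbb P_{2x}\gtrsim1 .$$
Thus $\omega\in\mathcal M$. ∎

## 5. Proof of Theorem A

In this section constants depend only on $p$ and λ. Fix an integer $N>b_2$, and put $\Delta_d=(1-e^{-d\partial})^N$. Note that $h-\Delta_dh$ is a fixed linear combination of the dilates $h_{e^{-jd}}$, $1\le j\le N$.

**Lemma 3.** *Let $0<p\le\infty$ and $\varepsilon>0$. For all $x\ge0$ and $d>0$,*
$$\|\Delta_d\Lambda H\|_p\lesssim_\varepsilon\lambda(x)\big(\|H\|_p+e^{\varepsilon xd}\|H_{e^{-d}}\|_p\big).$$

*Proof.* Let $n=2^j$. Apply (M) and (3) on the circles of radii 1 and $e^{-d}$. Since $\Pi_j$ produces polynomials of degree at most $2n$,
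$$\|\Pi_j\Delta_d\Lambda H\|_p\lesssim\min(1,nd)^N\lambda(n)\,\min\big(\|H\|_p,\ e^{2nd}\|H_{e^{-d}}\|_p\big).$$
For $n\ge\varepsilon x/4$, use the bound $\lambda(n)\|H\|_p$, which decays geometrically in $j$ by (3). For $n<\varepsilon x/4$, use
$$(nd)^N\lambda(n)e^{2nd}\lesssim(n/x)^{N-b_2}\lambda(x)\,(xd)^Ne^{\varepsilon xd/2}\lesssim(n/x)^{N-b_2}\lambda(x)\,e^{\varepsilon xd}.$$
Since $\Delta_d$ annihilates constants, summing the powers of order $\min(p,1)$ finishes the proof. ∎

For $x\ge0$ define
$$\mathcal K(h,x)=\inf\{\|h_1\|_{\rm BMOA}+\lambda(x)\|Dh_2\|_\infty:\ h=h_1+h_2\}.$$
This is a seminorm in $h$ and is nonincreasing in $x$. It satisfies $\mathcal K(h_r,x)\le\mathcal K(h,x)$ and $\mathcal K(h,x)\lesssim\mathcal K(h,2x+1)$.

If $yd\le2$, Lemma 3 with $p=\infty$ gives $\|\Delta_dh\|_{\rm BMOA}\lesssim\mathcal K(h,y)$. Consequently,
$$\mathcal K(h,x)\lesssim\mathcal K(h_{e^{-d}},x)+\mathcal K(h,y)\qquad(x\ge0,\ yd\le2).\tag{8}$$

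Let $\beta^*(x)=\sup_{y\ge\max(x,1)}\beta(y)$, and define $\operatorname{osc}^*$ in the same way.

**Lemma 4.** *We have $\beta(x)\lesssim\mathcal K(g_{\rho(x)},x)$ for $x\ge1$, and $\mathcal K(g_{\rho(x)},x)\lesssim\beta^*(x)$ for $x\ge0$. In the classical case the same holds with $\operatorname{osc}$ in place of β.*

*Proof.* The first inequality follows from (H2) and (4). Its version for osc is immediate.

For the second we may assume $x\ge1$. Put $h=g_{\rho(x)}$, $H=Dh$ and $B=\beta^*(x)$. For $y\ge x$, the function $h$ is an average of rotations of $g_{\rho(y)}$. Hence $[H]_I\le B$ whenever $|I|\le1/x$. By subharmonicity and the maximum principle,
$$|H(z)|\lesssim B/\lambda(x)\qquad(|z|\le e^{-1/(2x)}).$$
Take $h_1=\Delta_{1/x}h$ and $h_2=h-h_1$. Then $\lambda(x)\|Dh_2\|_\infty\lesssim B$, and so $[Dh_1]_I\lesssim B$ for $|I|\le1/x$ by (4).

Cauchy's estimate for the $N$th derivative of $w\mapsto H(e^{-w})$ gives
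$$|Dh_1(e^{-t}\zeta)|\lesssim(xt)^{-N}B/\lambda(x)\qquad(t\ge1/x).$$
Since $N>b_2$, we have $\int_{1/x}^1(xt)^{-2N}\lambda(1/t)^2\,dt/t\lesssim\lambda(x)^2$. Covering a longer arc by arcs of measure $1/x$, we obtain $[Dh_1]_I\lesssim B$ for every $I$. Now (H2) gives $\|h_1\|_{\rm BMOA}\lesssim B$.

In the classical case put $B=\operatorname{osc}^*(x)$. By the same averaging, $h$ has mean oscillation at most $B$ on arcs with $|I|\le1/x$. Let $h_2=h*\varphi$, where $\varphi\ge0$ is a smooth bump of integral 1, supported on $I(1,1/(2x))$, with $\varphi\lesssim x$ and $|\varphi'|\lesssim x^2$. Then $\|Dh_2\|_\infty\lesssim xB$.

The function $h_1=h-h_2$ has mean oscillation $\lesssim B$ on arcs with $|I|\le1/x$. It has mean modulus $\lesssim B$ on arcs of measure $1/(2x)$, and hence on all longer arcs. Thus $\|h_1\|_{\rm BMOA}\lesssim B$. ∎

So $\operatorname{osc}^*\asymp\beta^*$ in the classical case, and it suffices to prove Theorem A for β. The next lemma passes from medians to the radii of Lemma 1.

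**Lemma 5.** *For every $k\ge0$, $\ \mathcal K(g_{r_k},\xi_k)\lesssim_K\beta^*(\xi_k)$.*

*Proof.* Put $R=r_k$ and $x_0=\xi_k$. As long as $\rho(x_j)<R$, define
$$t_j=\log(R/\rho(x_j)),\qquad x_{j+1}=x_j+1/t_j .$$
We claim that this stops after $O(\log K)$ steps. Let $\psi(y)=\int_{(0,R)}(r/R)^y\,d\omega$, and suppose that $\rho(x_j)<R$.

The interval $(0,\rho(x_j)]$ contributes at least $\frac12\omega_{x_j}R^{-x_j}\ge\frac12\psi(x_j)$ to $\psi(x_j)$. On this interval $(r/R)^{1/t_j}\le1/e$. Hence $\psi(x_{j+1})\le\frac34\psi(x_j)$.

On the other hand, Lemma 1 gives $\psi(x_j)\ge\frac12\omega_{x_j}R^{-x_j}\ge w_k/2$ and $\psi(x_0)\le Kw_k$. This proves the claim.

At the last index $J$ we have $\rho(x_J)\ge R$, so $\mathcal K(g_R,x_J)\lesssim\beta^*(\xi_k)$ by Lemma 4. For $j<J$,
$$\mathcal K(g_R,x_j)\lesssim\beta^*(\xi_k)+\mathcal K(g_R,x_{j+1}).$$
Indeed, if $1/t_j\le x_j$, then $x_{j+1}\le2x_j$ and this is the doubling property of $\mathcal K$. Otherwise $x_{j+1}t_j\le2$, and we apply (8) with $d=t_j$, followed by Lemma 4. Iterating $J$ times proves the lemma. ∎

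### Sufficiency

Let $F=V_gf$. Then $F_{r_k}=V_h(f_{r_k})$ with $h=g_{r_k}$. Split $h=h_1+h_2$ using Lemma 5. Estimate the $h_1$ term by (H1), and the $h_2$ term by Lemma 3 with $H=f_{r_k}Dh_2$, $x=\xi_k$ and $\varepsilon=1/p$. Since $w_ke^{\xi_kd_k}=w_{k-1}$, we get
$$w_k\|\Delta_{d_k}F_{r_k}\|_p^p\lesssim_K\beta^*(\xi_k)^p\,(a_k+a_{k-1})\qquad(k\ge1).$$
By (H2), $\|h\|_{\rm BMOA}\lesssim\mathcal K(h,0)$. So also $w_0M_p^p(r_0,F)\lesssim_K\beta^*(0)^pa_0$.

There is $C_0$, depending only on $p$ and $N$, such that
$$M_p^p(r_k,F)\le C_0\|\Delta_{d_k}F_{r_k}\|_p^p+C_0M_p^p(r_{k-1},F).$$
Choose $K=\max(4,2C_0)$, so that $C_0w_k\le w_{k-1}/2$ by (5). Multiply by $w_k$, sum over $1\le k\le n$, absorb the last term, and let $n\to\infty$. By Proposition 2, with $a_{-1}=0$,
$$\|V_gf\|_{p,\omega}^p\lesssim\sum_{k\ge0}\beta^*(\xi_k)^p(a_k+a_{k-1})\lesssim\beta^*(0)^p\|f\|_{p,\omega}^p.\tag{9}$$

Suppose that $\beta(x)\to0$. Since β is locally bounded, it is bounded. By (9), $V_g$ maps bounded sequences that tend to zero locally uniformly to norm-null sequences. By Montel's theorem, $V_g$ is compact.

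### Necessity

Assume that $V_g$ is bounded, and let $\kappa(x)$ be the norm of its restriction to $X_x$. Then $V_gX_x\subset X_x$, and κ is nonincreasing. If $V_g$ is compact, then $\kappa(x)\to0$, because unit vectors of $X_x$ tend to zero locally uniformly as $x\to\infty$. So it suffices to prove
$$\beta(x)\lesssim\kappa(x)\qquad(x\ge1).\tag{10}$$

**Step 1: a pointwise bound.** We show that
$$\lambda(x)\,M_\infty(\rho(x)e^{-1/x},Dg)\lesssim\kappa(x).\tag{11}$$
Let $R=\rho(x)$ and $|a|=Re^{-1/x}$. Let $E\in(0,\infty)$ be the norm of evaluation at $a$ on $X_x$.

For $F\in X_x$ put $P_j=\Pi_jDF$. This vanishes unless $2^{j+1}\ge x/p$, and (M) gives $\|P_j\|_{p,\omega}\lesssim\|F\|_{p,\omega}/\lambda(2^j)$. Put
$$l_j=\max(0,\lfloor2^{j-1}-x/p\rfloor),\qquad \tilde P_j=(R/z)^{l_j}P_j\in X_x .$$
Since $|\tilde P_j|\le|P_j|$ for $|z|\ge R$, (2) gives $\|\tilde P_j\|_{p,\omega}^p\le2\|P_j\|_{p,\omega}^p$. Hence
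$$|P_j(a)|=e^{-l_j/x}|\tilde P_j(a)|\lesssim e^{-2^{j-1}/x}\,E\,\|F\|_{p,\omega}/\lambda(2^j).$$
Summing with (3), we get $|DF(a)|\lesssim E\|F\|_{p,\omega}/\lambda(x)$.

Now take $F=V_gf$, so that $DF=f\,Dg$. Taking the supremum over unit vectors $f\in X_x$ gives $E|Dg(a)|\lesssim E\kappa(x)/\lambda(x)$. This is (11).

**Step 2: a local area estimate.** Fix $x\ge1$, and put $R=\rho(x)$, $h=g_R$ and $H=Dh$. We claim that
$$\int_I(A_{|I|}H)^p\,d\sigma\lesssim\kappa(x)^p\,|I|\qquad(|I|\le1/x).\tag{12}$$
Let $y=1/|I|\ge x$, and let $\zeta_0$ be the center of $I$. Fix an integer $\ell>1/p$, put $n=\lceil y/10\rceil$, and set
$$u(z)=z^{\lceil y/p\rceil}\Big(\frac1n\sum_{j<n}(\bar\zeta_0z)^j\Big)^\ell .$$
Then $\|u\|_p^p\lesssim|I|$, and $|u(e^{-s}\eta)|\gtrsim1$ for $s\le|I|$ and $\eta\in2I$. The spectrum of $u$ lies in $[y/p,Y/p]$, where $Y=C_py\ge y$.

*Case 1: $R\le\rho(Y)e^{-1/Y}$.* By (11) at $Y$, $\|H\|_\infty\lesssim\kappa(x)/\lambda(y)$. Then (12) follows from (4).

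*Case 2: $R>\rho(Y)e^{-1/Y}$.* By (1), $\omega_YR^{-Y}\le2e\,\omega_yR^{-y}$. So $f(z)=u(z/R)\in X_y$ satisfies
$$\|f\|_{p,\omega}^p\le\|u\|_p^p\,(\omega_yR^{-y}+\omega_YR^{-Y})\lesssim|I|\,\omega_yR^{-y}.$$
Since $R\le\rho(y)$, (2) gives $\|V_gf\|_{p,\omega}^p\ge\frac12\omega_yR^{-y}\|V_hu\|_p^p$. Thus $\|V_hu\|_p^p\lesssim\kappa(x)^p|I|$. Since $DV_hu=uH$, (12) follows from (H3) and the lower bound for $|u|$.

**Step 3: a stopping time**, as in [CMS]. By (12) there is $M\lesssim\kappa(x)$ such that $A_sH\le M$ on at least half of every arc of measure $s\le1/x$. Let
$$\tau(\zeta)=\sup\{s\in[0,1/x]:A_sH(\zeta)\le M\}.$$
For $|I|=1/x$, Fubini's theorem gives
$$2M^2|I|\ge\int_{2I}A_{\tau(\zeta)}H(\zeta)^2\,d\sigma(\zeta)\ge\tfrac12|I|\,[H]_I^2 .$$
This proves (10), and Theorem A. ∎

## 6. Proof of Theorem B

We use the Peller–Semmes theorem [Pe, Chapter 6]: for $0<q<\infty$,
$$\big\|(\hat u(j+l))_{j,l\ge0}\big\|_{S_q}^q\asymp|\hat u(0)|^q+\sum_{j\ge0}2^j\|\Pi_ju\|_q^q.\tag{13}$$

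**Lemma 6.** *Let $T$ be a finite lower triangular matrix. Let $B=\operatorname{diag}(b_m)$, where $0<b_m\le Cb_l$ for $m\ge l$. Then $\|BTB^{-1}\|_{S_q}\le C\|T\|_{S_q}$ for all $q>0$.*

*Proof.* Replacing $b_l$ by $\max_{m\ge l}b_m$ costs the factor $C$, so assume that $b$ is nonincreasing. Then $B^wTB^{-w}$ is bounded and analytic for $\operatorname{Re}w\ge0$, and it is unitarily equivalent to $T$ when $\operatorname{Re}w=0$.

The Phragmén–Lindelöf principle gives $\|\wedge^j(BTB^{-1})\|\le\|\wedge^jT\|$ for every $j$. So the singular values of $BTB^{-1}$ are weakly log-majorized by those of $T$. This implies the inequality for every $q>0$. ∎

Write $V=V_g$, $G=Dg$ and $\Phi(x)=M_q^q(\rho(x)e^{-1/x},G)$. Since Φ is nondecreasing, the integral in Theorem B is comparable to
$$Z=\sum_{i\ge0}2^i\lambda(2^i)^q\,\Phi(2^i).$$
For any $R\in(0,1)$, the matrix of $V$ in the basis of normalized monomials is lower triangular, with entries
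$$V_{ml}=\lambda(m)\,\widehat{G_R}(m-l)\,\frac{b_m}{b_l},\qquad b_m=\omega_{2m}^{1/2}R^{-m}.$$
By (1), for $l\le m$,
$$b_m\le\sqrt2\,b_l\ \text{ if }R\ge\rho(2m),\qquad b_l\le\sqrt2\,b_m\ \text{ if }R\le\rho(2l).\tag{14}$$
Let $Q_i$ be the coordinate projection onto the indices $2^i-1\le m<2^{i+1}-1$.

**Upper bound.** Let $n=2^i$, $R=\rho(4n)$ and $P=\mathcal S_{2n}G_R$. This polynomial has degree at most $4n$, so (M) gives $\|P\|_q^q\lesssim\Phi(4n)$. Let $T=(\hat P(m-l))_{0\le m,l<2n}$. By (14) and Lemma 6,
$$\|Q_iV\|_{S_q}\lesssim\lambda(n)\|T\|_{S_q},\qquad\|Q_iVQ_j\|_{S_q}\lesssim\lambda(n)\|TQ_j\|_{S_q}\quad(j\le i).$$

Suppose $q\le2$. The matrix $T$ is a corner of the circulant of size $8n$ with eigenvalues $P(\zeta)$, $\zeta^{8n}=1$. The sub-mean value inequality on discs of radius $1/(8n)$ gives $\sum_\zeta|P(\zeta)|^q\lesssim n\|P\|_q^q$. Since $\|\cdot\|_{S_{q/2}}^{q/2}$ is subadditive and $V^*V=\sum V^*Q_iV$,
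$$\|V\|_{S_q}^q\le\sum_i\|Q_iV\|_{S_q}^q\lesssim Z .$$

Suppose $q>2$. Identify the range of $Q_j$ with the span of the corresponding monomials in $H^2$. Let $(e_s)$ be an orthonormal basis of it consisting of eigenvectors of $Q_jT^*TQ_j$. Then $\sum_s|e_s|^2=2^j$ on $\mathbb T$, and Jensen's inequality gives
$$\|TQ_j\|_{S_q}^q\le\sum_s\Big(\int|P|^2|e_s|^2\,d\sigma\Big)^{q/2}\le2^j\|P\|_q^q .$$
Hence, for each $k\ge0$,
$$\Big\|\sum_{i\ge k}Q_iVQ_{i-k}\Big\|_{S_q}^q=\sum_{i\ge k}\|Q_iVQ_{i-k}\|_{S_q}^q\lesssim2^{-k}Z .$$
The triangle inequality in $k$ gives $\|V\|_{S_q}^q\lesssim Z$.

**Lower bound.** Apply Lemma 6 to finite sections of $V$, with $B=\sum\delta^iQ_i$, and let $\delta\to0$. This gives
$$\sum_i\|Q_iVQ_i\|_{S_q}^q\le\|V\|_{S_q}^q .$$

Let $n=2^i\ge8$, $H=G_{\rho(n)}$ and $T=(\hat H(m-l))_{0\le m,l<n}$. Every index $l$ in the block $Q_i$ satisfies $2l\ge n$. So (14) and Lemma 6, applied to the sequence $1/b_m$, give $\lambda(n)\|T\|_{S_q}\lesssim\|Q_iVQ_i\|_{S_q}$.

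Reversing the rows of $T$ gives the Hankel matrix of $u(z)=\sum_{l<n}\hat H(n-1-l)z^l$. By (13), the polynomial $U=(\Pi_{i-1}+\Pi_i)u$ satisfies $n\|U\|_q^q\lesssim\|T\|_{S_q}^q$.

The coefficients of $z^{n-1}U(1/z)$ agree with those of $H$ below index $n/2$. Hence (M) gives $\|\mathcal S_{n/8}H\|_q\lesssim\|U\|_q$. Put $c_l=\|\mathcal S_{2^l}G_{\rho(2^l)}\|_q^q$. Taking $i=l+3$ and using the monotonicity of ρ, we obtain
$$\sum_{l\ge0}2^l\lambda(2^l)^q\,c_l\lesssim\|V\|_{S_q}^q .$$

Finally, apply the decomposition $\mathrm{Id}=\mathcal S_{2^i}+\sum_{l>i}\Pi_l$ to $G_{\rho(2^i)}$. For $l>i$ we have $\|\Pi_lG_{\rho(2^i)}\|_q^q\lesssim c_l+c_{l-1}$, and this polynomial vanishes to order at least $2^{l-1}$ at 0. Therefore, for some $c=c(q)>0$,
$$\Phi(2^i)\lesssim\sum_{l\ge i}e^{-c2^{l-i}}c_l .$$
Summing with (3) gives $Z\lesssim\|V\|_{S_q}^q$. ∎

## 7. Proof of Theorem C

Constants may now depend on ω and ν. Use Lemma 1 with $K=e^4$. Let $\mathcal A_k=\{r_{k-1}\le|z|\le r_k\}$ and $d\nu_k=W_k(|z|)^{-\alpha}1_{\mathcal A_k}\,d\nu$. For $j\in\{k-1,k\}$ put
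$$\Omega_{k,j}(I)=\{z\in\mathcal A_k\cap\Sigma(I):\ |\log(|z|/r_j)|\le|I|\}.$$
We introduce a fourth condition.

**(d)** For all large $k$ and $j\in\{k-1,k\}$, we have $\nu_k(\Omega_{k,j}(I))\lesssim|I|^\alpha$ whenever $2/L_j\le|I|\le d_k/2$.

This range of lengths is nonempty by (5). We prove (a)⇒(b)⇒(d)⇒(a) and (c)⇒(d). Condition (d) depends on $p$ and $q$ only through α. So (d)⇒(a), applied with the exponents $(2,2\alpha)$, also gives (d)⇒(c).

**(a)⇒(b).** After a rotation, $I$ is centered at 1. Fix an integer $\ell>1/p$, and put
$$n=\lfloor y\min(1/4,1/(\ell p))\rfloor,\qquad u(z)=\Big(\frac1{2n+1}\sum_{|j|\le n}z^j\Big)^\ell .$$
If $z\ne0$ and $|\arg z|\le\pi|I|$, then $|u(z)|\ge2^{-\ell/2}$. This follows by taking real parts and using $t^j+t^{-j}\ge2$.

For $R>0$, the function $f(z)=z^{\lceil(x+y)/p\rceil}u(z/R)$ is a polynomial, and
$$M_p^p(r,f)\lesssim|I|\,r^{x+y}\big((r/R)^y+(R/r)^y\big).$$
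Choose $R^{2y}=\omega_{x+2y}/\omega_x$. Then $\|f\|_{p,\omega}^p\lesssim|I|\sqrt{\omega_x\omega_{x+2y}}$. So (a) bounds the part of the integral in (b) over $|z|\ge1/2$.

The remaining part is at most $\nu(\mathbb D)2^{-\alpha(x+y)}$. It obeys the same bound, because $\omega_s\gtrsim(3/4)^s$.

**(b)⇒(d).** Since $2y\le L_j$, we can choose $[x,x+2y]\subset[\xi_j,\xi_{j+1}]$ with $\xi_k$ as an endpoint. Lemma 1 gives $\sqrt{\omega_x\omega_{x+2y}}\le Kw_jr_j^{x+y}$. On $\Omega_{k,j}(I)$,
$$(|z|/r_j)^{x+y}\ge e^{-1}(|z|/r_j)^{\xi_k}=e^{-1}w_j/W_k(|z|).$$
Substituting both estimates in (b) gives (d).

**(c)⇒(d).** The reproducing kernel is $B_a(z)=\sum_n(\bar az)^n/\omega_{2n}$. Put $\delta=|I|$. Let $t\in[r_{k-1},r_k]$ satisfy $\delta/2\le|\log(t/r_j)|\le\delta$, and set $c_n=W_k(t)t^{2n}/\omega_{2n}$. By Lemma 1(i) and $\delta\le d_k/2$,
$$c_n\le\min_{i\in\{k-1,k\}}(t/r_i)^{2n-\xi_k}\le e^{-\delta|2n-\xi_k|/2}.$$
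By Lemma 1(ii), $c_n\ge1/(eK)$ when $2n\in[\xi_j,\xi_{j+1}]$ and $|2n-\xi_k|\le1/\delta$. For large $k$ there are $\gtrsim1/\delta$ such $n$.

Thus $\sum c_n\asymp1/\delta$ and $\sum c_n|n-\xi_k/2|\lesssim\delta^{-2}$. It follows that $|\sum c_ne^{in\theta}|\asymp1/\delta$ for $|\theta|\le c\delta$, where $c>0$ is absolute.

Take $a\in\mathcal A_k$ with $|\log(|a|/r_j)|=\delta$, and $z\in\Omega_{k,j}(I)$ with $|\arg(z\bar a)|\le c\delta$. Apply the last estimate with $t=\sqrt{|az|}$ and with $t=|a|$. Since $W_k(\sqrt{|az|})^2=W_k(|a|)W_k(|z|)$,
$$|k_a(z)|^2=\frac{|B_a(z)|^2}{B_a(a)}\asymp\frac1{\delta\,W_k(|z|)}.$$
A bounded number of points $a$ accounts for all of $\Omega_{k,j}(I)$. Hence (c) implies (d).

**(d)⇒(a).** Let $k$ be large. If $|I|=d_k/2$, the two sets $\Omega_{k,j}(I)$ cover $\mathcal A_k\cap\Sigma(I)$. Since $\alpha\ge1$, it follows that $\nu_k(\Sigma(I))\lesssim|I|^\alpha$ for all $|I|\ge d_k/2$. Put
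$$R_+=r_ke^{2/L_k},\qquad R_-=r_{k-1}e^{-2/L_{k-1}}.$$

Consider the images of $\nu_k$ under $z\mapsto z/R_+$ and under $z\mapsto R_-/\bar z$. Both are supported near $\mathbb T$. Both give mass $\lesssim|I|^\alpha$ to every box $\{e^{-t}\zeta:\zeta\in I,\ 0<t\le|I|\}$. Indeed, with $j=k$ and $j=k-1$ respectively:

- boxes with $|I|<2/L_j$ have no mass;
- boxes with $2/L_j\le|I|\le d_k/2$ are controlled by (d);
- larger boxes are controlled by the sector estimate above.

By the Carleson–Duren theorem [Du, Theorem 9.4], the Poisson integral $\mathcal P$ maps $L^2(\sigma)$ into $L^{2\alpha}$ of each image measure, uniformly in $k$.

The function $v(z)=(W_k(|z|)|f(z)|^p)^{1/2}$ is subharmonic for $z\ne0$. By the maximum principle on $R_-\le|z|\le R_+$,
$$v(z)\le\mathcal P[v(R_+\cdot)](z/R_+)+\mathcal P[v(R_-\cdot)](R_-/\bar z).$$
Therefore
$$\int_{\mathcal A_k}|f|^q\,d\nu=\int v^{2\alpha}\,d\nu_k\lesssim\Big(\sum_\pm W_k(R_\pm)M_p^p(R_\pm,f)\Big)^\alpha .$$

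By (5), $R_+\in[r_k,r_{k+1}]$ and $R_-\in[r_{k-2},r_{k-1}]$. Also $W_k(R_\pm)=e^2W_{k\pm1}(R_\pm)$. So (6) bounds the right side by a constant times $(a_{k-2}+a_{k-1}+a_k+a_{k+1})^\alpha$.

Sum over large $k$, using $\alpha\ge1$ and Proposition 2. The rest of the disc is a compact set, on which $|f|\lesssim\|f\|_{p,\omega}$. This proves (a). ∎
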